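\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\XX}{\mathsf X}
\newcommand{\DD}{\mathsf D}
\newcommand{\gG}{\mathcal G}
\newcommand{\hH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\hk}{\hat\kappa}
\newcommand{\ho}{\hat\omega}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[The exact rate of convergence]{The exact rate of convergence for dynamic programs with unbounded rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact worst-case rate of convergence for the transformed Bellman operator of Ma and Stachurski. It is the limit, as $\epsilon\to0$, of the supremum of the spectral radii of stationary policies that are greedy to within $\epsilon$. The formula requires no compactness, continuity or concavity, no lower bound on expected rewards, and no discounting restriction on poor actions. The discount factor may depend on states and actions. The key step is a Berger--Wang formula for controlled kernels on Borel spaces. We compute the rate for optimal savings and job search.
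\end{abstract}

\maketitle

\section{Introduction}

Most reward functions used in economics are unbounded, which puts them outside the classical contraction theory of dynamic programming. \citet{MS} recover that theory by iterating on continuation values. Their Theorem~3.1 takes a weight $\kappa$ that dominates rewards from above and grows in expectation by a factor of at most $\alpha<1/\beta$ under every action. It also requires a lower bound on $\ell$, the expectation of next period's best reward. The transformed Bellman operator $S$ is then a contraction, and its iterates converge at rate $O((\alpha\beta)^k)$. Under a further hypothesis, the fixed point $g^*$ identifies the optimal policies.

The number $\alpha\beta$ is set by the action under which $\kappa$ grows fastest, however poor that action is. In this paper we show that the true rate is
\begin{equation}\label{eq:intro}
\rho^*=\lim_{\epsilon\downarrow0}\ \sup\{\rho(K_\sigma):\sigma\text{ is $g^*$-greedy to within }\epsilon\kappa\},
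\end{equation}
where $\rho(K_\sigma)$ is the spectral radius of the discounted transition kernel of the stationary policy $\sigma$. If iteration starts uniformly above $g^*$, the error is at least a constant times $\rho^{*k}$. If $\rho^*<1$, the error is $O(\lambda^k)$ for every $\lambda>\rho^*$, and the uniqueness and optimality conclusions hold. We need neither $\alpha\beta<1$ nor a bound on $\ell$. The condition that replaces them can always be met when rewards are bounded above and $\beta<1$ is constant.

The weighted norm method goes back to \citet{Wessels}. The theorem of \citet{MS} was extended by \citet{MST}, who allow $\ell$ to be bounded below by a multiple of $-\kappa$. \citet{Toda}, \citet{BLV} and \citet{PSY} use spectral radius conditions in place of one-step discounting, and \citet{RZ} generalizes the local contraction method. Of these, \citet{PSY} is closest to our work. They obtain geometric convergence from a spectral radius that controls all feasible actions at once. That radius is an upper bound for $\rho^*$, and our applications show that the bound can be strict.

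For finite models it has long been understood that asymptotic rates depend only on optimal actions; see \citet{MW} and, more recently, \citet{Bray} and \citet{Lee}. These papers also study convergence modulo constants, which we do not. For semidifferentiable nonexpansive maps, \citet{AGN16} bound the rate by the spectral radius of the semiderivative. One might therefore expect that \eqref{eq:intro} holds with $\epsilon=0$. We prove this for compact Feller models, and show that it is false in the job search model of \citet{MS}. For constant $\beta$ and $\kappa\geq1$, we show that $\rho^*$ is attained by a single policy that is greedy up to an error $o(\kappa)$.

The main difficulty is that iteration produces time-varying policies, while \eqref{eq:intro} involves only stationary ones. Theorem~\ref{t:bw} shows that the two classes have the same maximal growth rate. This is an analogue of the theorem of \citet{BW}. It is known for nonnegative matrices with independently chosen rows \citep{BN} and under quasi-compactness conditions \citep{AGN11}. For general families of operators in infinite dimensions the Berger--Wang formula fails \citep{Guinand}. We know of no earlier version for arbitrary controlled Borel kernels.

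Several of our devices are borrowed. The elimination of poor actions is due to \citet{MacQueen}, and weights are constructed as in \citet{vHW}. We use convexity in the spirit of \citet{Du} and \citet{LR}, and patch policies together in the spirit of \citet{Ornstein}.

Section~\ref{s:ex} introduces two examples, Section~\ref{s:gf} states the general results, and Section~\ref{s:app} applies them. The general results are proved in the appendix.

\section{Example Applications}\label{s:ex}

Two models from \citet{MS} show what is at stake.

\subsection{Application 1: Optimal Savings}\label{ss:os}

A household with wealth $w\geq0$ saves $s\in[0,w]$, receives utility $u(w-s)$ and discounts by $\beta\in(0,1)$. Next period's wealth is $w'=R's+y'$, where the pairs $(R,y)$ are {\sc iid} with $R>0$ and $y\geq0$. Let
\[
u(c)=c^q/q,\qquad q:=1-\gamma\neq0,\qquad\gamma>0.
\]
Assume that $\EE R^q<\infty$ and, if $\gamma<1$, that $\EE y^q<\infty$. Set
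\begin{equation}\label{eq:m}
m:=\begin{cases}\beta\,\EE R^q&\text{if }\gamma<1,\\ \beta\,\EE R^q\1\{y=0\}&\text{if }\gamma>1,\end{cases}
\qquad\theta:=m^{1/\gamma}.
\end{equation}

When $\gamma<1$, a household that saves everything has $\beta^k\EE w_k^q\geq m^kw_0^q$. Hence no weight can make $\alpha\beta$ smaller than $\max\{\beta,m\}$. When $\gamma>1$ and $\EE u(y)=-\infty$, the function $\ell(w,s)=\EE u(R's+y')$ is unbounded below at every $w$, so the theorems of \citet{MS} and \citet{MST} do not apply.

We will show that in both cases the value is finite if and only if $m<1$, and that the exact rate is then $\max\{\beta,m^{1/\gamma}\}$. For $\beta=0.96$, $R=1.04$ and $\gamma=1/2$, this is $0.96$ instead of $0.979$, which roughly halves the predicted number of iterations.

\subsection{Application 2: Job Search}\label{ss:js}

A worker with persistent Markov state $z$ either accepts the permanent wage $w=z+\xi$ or takes $c=z+\zeta$ and waits. The shocks $\xi$ and $\zeta$ are {\sc iid} lognormal, and $u$ is as above with $\gamma>1$. The transformed operator is
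\begin{equation}\label{eq:js}
Sg(z)=\beta\,\EE_z\max\left\{\frac{u(w')}{1-\beta},\ u(c')+g(z')\right\}.
\end{equation}
An error in $g$ is passed on only when the worker waits. This suggests that the rate is $\beta$ times the rate at which optimal unemployment spells die out. We will confirm this when $z$ takes finitely many values. When $\ln z$ is a persistent Gaussian autoregression it is false, because waiting is almost optimal when $z$ is large.

\section{General Formulation}\label{s:gf}

\subsection{Theory}

A dynamic program consists of
\begin{itemize}
\item Borel spaces $\XX$ of states and $\mathsf A$ of actions,
\item a Borel set $\DD\subset\XX\times\mathsf A$ with nonempty sections $\Gamma(x)$,
\item a Borel reward $r:\DD\to[-\infty,\infty)$,
\item a Borel stochastic kernel $Q$ from $\DD$ to $\XX$, and
\item a Borel discount factor $\beta:\DD\times\XX\to[0,\infty)$.
\end{itemize}
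By \emph{constant discounting} we mean that $\beta$ is a constant in $(0,1)$. With the convention $0\cdot\infty=0$, write
\[
Kh(x,a):=\int\beta(x,a,x')h(x')\,Q(x,a,\mathrm dx').
\]
A \emph{policy} is a universally measurable map $\sigma$ with $\sigma(x)\in\Gamma(x)$ for all $x$. A subscript $\sigma$ denotes evaluation at $a=\sigma(x)$, so the value of $\sigma$ is $v_\sigma=\sum_tK_\sigma^tr_\sigma$. The value function $v^*$ is the supremum of expected discounted rewards over all universally measurable plans, which may be randomized and history dependent.

\begin{assumption}\label{a:1}
At each state, the expected discounted sum of $r^+$ is bounded over plans. The function $v^*$ is Borel.
\end{assumption}

The second requirement is only a measurability condition. It holds, for example, if $v^*$ is semicontinuous or is the value of a Borel policy.

In an undiscounted Borel model with finite expected total positive reward, the value function solves the Bellman equation \citep[Theorem~2.1]{Yu}. Apply this to $r^+$ and to $r$, with the accumulated discount factor added to the state. It follows that $g^*:=Kv^*$ is well defined, that $g^*<\infty$, and that
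\[
v^*(x)=\sup_{a\in\Gamma(x)}\{r(x,a)+g^*(x,a)\}.
\]
We discard the states with $v^*=-\infty$, where all plans are optimal, and the pairs with $r+g^*=-\infty$. From the remaining pairs, $K$ puts no mass on discarded states. From now on $\XX$ and $\DD$ denote what remains, which we take to be nonempty. The \emph{regret}
\[
\Delta(x,a):=v^*(x)-r(x,a)-g^*(x,a)
\]
is finite, nonnegative and Borel, and $\inf_a\Delta(x,a)=0$ for every $x$.

Fix a Borel weight $\kappa:\XX\to(0,\infty)$ and let $\hk:=K\kappa$.

\begin{assumption}\label{a:2}
There is a constant $C>0$ such that $v^*\leq C\kappa$ and
\[
\hk(x,a)\leq C\,[\kappa(x)+\Delta(x,a)]\quad\text{for all }(x,a)\in\DD.
\]
\end{assumption}

The constant $C$ need not be less than one, and an action may raise the weight without bound provided that its regret is correspondingly large.

For $h$ on $\XX$, let $\|h\|:=\sup|h|/\kappa$. For $d$ on $\DD$, let $\|d\|:=\inf\{c\geq0:|d|\leq c\hk\}$. Let $\hH$ be the set of upper semianalytic functions $g:\DD\to(-\infty,\infty]$ such that $g\geq g^*-c\hk$ for some constant $c$.\footnote{A function $g$ is upper semianalytic if each set $\{g>c\}$ is analytic. This class contains the Borel functions and is preserved by partial maximization and by integration against Borel kernels. Universally measurable $\epsilon$-maximizers exist, and a Borel set with nonempty sections has a universally measurable selector. See \citet[Lemma~7.30 and Propositions~7.47--7.50]{BS}.} The transformed Bellman operator is
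\[
Sg:=KMg,\qquad\text{where}\quad Mg(x):=\sup_{a\in\Gamma(x)}\{r(x,a)+g(x,a)\}.
\]
It is monotone and convex, and $Sg^*=g^*$. It maps $\hH$ into itself, because $g\geq g^*-c\hk$ with $c\geq0$ implies $Mg\geq v^*-cC\kappa$. Our candidate class consists of the functions whose iterates stay bounded above after a small upward perturbation:
\[
\gG:=\{g\in\hH:\ \exists\,\delta,B>0\text{ with }S^k(g+\delta\hk)\leq g^*+B\hk\text{ for all }k\geq0\}.
\]
In the setting of \citet{MS}, it contains every $g\in\hH$ at finite distance from $g^*$ (Proposition~\ref{p:suff}).

A policy $\sigma$ is \emph{$g$-greedy} if $r_\sigma+g_\sigma=Mg$. For $\epsilon\geq0$, let $\DD_\epsilon:=\{\Delta\leq\epsilon\kappa\}$, and let $\Sigma_\epsilon$ be the set of policies with graph in $\DD_\epsilon$. Thus $\Sigma_0$ is the set of $g^*$-greedy policies. When $\|K_\sigma\kappa\|<\infty$, the spectral radius of $K_\sigma$ in the weighted norm is $\rho(K_\sigma)=\lim_k\|K_\sigma^k\kappa\|^{1/k}$. As in \eqref{eq:intro}, set
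\[
\rho^*:=\lim_{\epsilon\downarrow0}\ \sup_{\sigma\in\Sigma_\epsilon}\rho(K_\sigma).
\]

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:1} and \ref{a:2} hold.
\begin{enumerate}
\item If $g\in\hH$ and $g\geq g^*+t\hk$ with $t>0$, then $\|S^kg-g^*\|\geq t\rho^{*k}$ for all $k\geq1$.
\end{enumerate}
If $\rho^*<1$, then the following also hold for every $\lambda\in(\rho^*,1)$.
\begin{enumerate}\setcounter{enumi}{1}
\item $S\gG\subset\gG$. In an equivalent weighted norm, $S$ is a contraction of modulus $\lambda$ on a ball around $g^*$ that is contained in $\gG$.
\item $g^*$ is the only fixed point of $S$ in $\gG$, and $\|S^kg-g^*\|=O(\lambda^k)$ for every $g\in\gG$. If $g\in\gG$ is as in {\rm(1)}, then
\[
\lim_{k\to\infty}\|S^kg-g^*\|^{1/k}=\rho^*.
\]
\item $v^*=\sup_\sigma v_\sigma$, and a policy is optimal if and only if it is $g^*$-greedy. An optimal policy exists if and only if the supremum in $Mg^*(x)$ is attained at every $x$. If $g\in\gG$ and $\sigma_k$ is $S^kg$-greedy, then $\|v^*-v_{\sigma_k}\|=O(\lambda^k)$.
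\end{enumerate}
\end{theorem}

By part (1), the condition $\rho^*<1$ is necessary even for local convergence, and no equivalent norm gives a modulus below $\rho^*$. The bound $O(\lambda^k)$ cannot be improved to $O(\rho^{*k})$.\footnote{Take $\XX=\{0,1,\dots\}$, one action, $x'=x+1$, $r=0$, $\kappa(x)=1+x$ and constant discounting. Then $\rho^*=\beta$, while $\|S^k\hk\|=(1+k/2)\beta^k$.}

The upper bounds rest on the next result, which does not involve rewards. For a Borel set $\mathsf F\subset\DD$ with nonempty sections on which $\hk/\kappa$ is bounded, define
\[
\bar K_{\mathsf F}h(x):=\sup_{a:\,(x,a)\in\mathsf F}Kh(x,a),
\qquad
\rho(\bar K_{\mathsf F}):=\lim_k\|\bar K_{\mathsf F}^k\kappa\|^{1/k}.
\]
By submultiplicativity, the limit exists and equals the infimum over $k$.

\begin{theorem}\label{t:bw}
For every such $\mathsf F$, we have $\rho(\bar K_{\mathsf F})=\sup_\sigma\rho(K_\sigma)$, where $\sigma$ ranges over the policies with graph in $\mathsf F$.
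\end{theorem}

In particular, for additively separable Borel models, the long-run discount condition $\rho(\bar K_\DD)<1$ of \citet{PSY} is equivalent to $\sup_\sigma\rho(K_\sigma)<1$. They prove this equivalence for finite models.

The third theorem describes how far nearly greedy policies can be replaced by greedy ones. Call $\sigma$ \emph{asymptotically greedy} if for each $\epsilon>0$ there is a constant $c_\epsilon$ with $\Delta_\sigma\leq\epsilon\kappa+c_\epsilon$.

\begin{theorem}\label{t:opt}
Let Assumptions~\ref{a:1} and \ref{a:2} hold.
\begin{enumerate}
\item If $\sigma\in\Sigma_0$, $g\in\hH$ and $g\leq g^*$, then $\limsup_k\|S^kg-g^*\|^{1/k}\leq\rho(K_\sigma)$. With constant discounting and $\kappa\geq1$, it suffices that $g-g^*$ be bounded above.
\item Suppose that $\DD_1$ is compact, $\kappa$ is continuous, $\Delta$ is lower semicontinuous, and $Kh$ is finite and continuous on $\DD_1$ for all continuous $h$. Then $\rho^*=\sup_{\sigma\in\Sigma_0}\rho(K_\sigma)$.
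\item With constant discounting and $\kappa\geq1$,
\[
\rho^*=\max\{\rho(K_\sigma):\sigma\text{ is asymptotically greedy}\}.
\]
\end{enumerate}
\end{theorem}

Part (1) is only an upper bound; we do not identify the rate from every initial condition.

The word ``asymptotically'' cannot be removed from (3), even under the hypotheses of \citet{MS}. Let $\XX=\{0,1,\dots\}$ and $\kappa(x)=\alpha^x$, with $1<\alpha<1/\beta$. The agent either stays at $x$ and earns $(1-\beta)\kappa(x)$, or moves to $x+1$ and earns $(1-\alpha\beta)\kappa(x)-1$. Then $v^*=\kappa$. Staying is the only optimal policy and has spectral radius $\beta$. Moving has regret $1$, so it is asymptotically greedy, and $\rho^*=\alpha\beta$.

\subsection{Sufficient Conditions}

Let $\bar r(x):=\sup_ar(x,a)$ and $\ell(x,a):=\int\bar r(x')\,Q(x,a,\mathrm dx')$.

\begin{proposition}\label{p:suff}
Let Assumption~\ref{a:1} hold.
\begin{enumerate}
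\item If $v^*/\kappa$ and $\hk/\kappa$ are bounded above and $\rho(\bar K_\DD)<1$, then Assumption~\ref{a:2} holds, $\rho^*\leq\rho(\bar K_\DD)$, and $\gG=\{g\in\hH:\|g-g^*\|<\infty\}$.
\item Suppose that discounting is constant, $\kappa\geq1$, $\bar r/\kappa$ is bounded above, $\ell/\kappa$ is bounded below, and $Q\kappa\leq\alpha\kappa$ with $\alpha\beta<1$. Then {\rm(1)} applies and $\beta\leq\rho^*\leq\alpha\beta$. For every Borel $g$ with $g/\kappa$ bounded we have $Sg\in\gG$, and the errors $\sup|S^kg-g^*|/\kappa$ and $\|S^kg-g^*\|$ have the same exponential rate.
\item If discounting is constant and $r$ is bounded above, then Assumption~\ref{a:2} holds with $\kappa=1+|v^*|$.
\end{enumerate}
\end{proposition}

Case (2) covers the settings of \citet{MS} and \citet{MST} for additive rewards. Their rate is exact precisely when some asymptotically greedy policy has spectral radius $\alpha\beta$, as happens when $\kappa\equiv1$ and $\alpha=1$. Case (3) places no restriction on $\ell$.

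\section{Applications}\label{s:app}

\subsection{Optimal Savings (Continued)}

Take $\kappa(w)=1+w^q$, and let $m$ and $\theta$ be as in \eqref{eq:m}. The number $1-\theta$ is a limiting marginal propensity to consume; see \citet{Carroll} for $w\to0$ and \citet{MT} for $w\to\infty$.

\begin{proposition}\label{p:os}
The value function is finite on $(0,\infty)$ if and only if $m<1$. In that case Assumptions~\ref{a:1} and \ref{a:2} hold, $Sg\in\gG$ for every bounded Borel $g$, and
\[
\rho^*=\max\{\beta,\ m^{1/\gamma}\}.
\]
If $\gamma>1$, iteration from any positive constant has exactly this rate.
\end{proposition}

\begin{proof}
Below, $\eta>0$ is arbitrary and $c_\eta$ denotes a constant that may change from line to line. For all $s\geq0$,
\begin{equation}\label{eq:ms}
ms^q\leq\beta\,\EE(Rs+y)^q\leq(m+\eta)s^q+c_\eta.
\end{equation}
The first inequality is immediate. The second follows from subadditivity when $q>0$. When $q<0$, it follows from dominated convergence applied to $(R+y/s)^q$ as $s\to0$. Also, for $A\geq0$,
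\begin{equation}\label{eq:hom}
\max_{0\leq s\leq w}\frac{(w-s)^q+As^q}{q}=(1+A^{1/\gamma})^\gamma\,\frac{w^q}{q},
\end{equation}
with unique maximizer $s/w=A^{1/\gamma}/(1+A^{1/\gamma})$.

\emph{The value function.} Let $v_n$ be the $n$-period value. By induction from \eqref{eq:ms} and \eqref{eq:hom}, $qv_n(w)\geq(1+\theta+\dots+\theta^{n-1})^\gamma w^q$. Rewards have the sign of $q$, so $qv^*\geq qv_n$. Hence $v^*$ is infinite if $m\geq1$.

Let $m<1$ and $a:=(1-\theta)^{-\gamma}$. Take $m'\in(m,1)$ and define $\theta'$ and $a'$ from it in the same way. Put $f(w):=(a'w^q+c)/q$. For large $c$, \eqref{eq:ms} gives $q\,Kf(w,s)\leq a'm's^q+c$. If $q>0$, then $f\geq0$ and $r+Kf\leq f$ by \eqref{eq:hom}, so $v^*\leq f$. If $q<0$, then $f\leq0$ and the policy $s=\theta'w$ satisfies $r_\sigma+K_\sigma f\geq f$, so $v^*\geq f$. Taking $m'$ close to $m$, we obtain
\begin{equation}\label{eq:vb}
aw^q\leq qv^*(w)\leq(a+\eta)w^q+c_\eta.
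\end{equation}
Since $v^*$ is increasing, it is Borel, and Assumption~\ref{a:1} holds. The functions $r$, $g^*$ and $v^*$ have the same sign, so
\begin{equation}\label{eq:share}
K|v^*|=|g^*|\leq|v^*|-|r|+\Delta.
\end{equation}
By \eqref{eq:vb}, $\kappa$ is equivalent to $1+|v^*|$. Assumption~\ref{a:2} follows.

\emph{Nearly greedy actions.} From \eqref{eq:ms} and \eqref{eq:vb},
\[
\Delta(w,s)\geq w^q\varphi(s/w)-\eta w^q-c_\eta,
\qquad
\varphi(\tau):=\frac{a-(1-\tau)^q-am\tau^q}{q}.
\]
The function $\varphi:[0,1]\to[0,\infty]$ is continuous and, by \eqref{eq:hom}, vanishes only at $\theta$. So on $\DD_\epsilon\cap\{w^q\geq N\}$ the ratio $s/w$ is uniformly close to $\theta$ when $\epsilon$ is small and $N$ is large. Note that $(1-\theta)^q/a=1-\theta$ and $m\theta^q=\theta$. Given $\eta$, we can therefore use \eqref{eq:ms}, \eqref{eq:vb} and \eqref{eq:share} to choose $\epsilon$ and $N$ such that
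\begin{equation}\label{eq:two}
K|v^*|\leq(\theta+\eta)|v^*|\quad\text{and}\quad Kh\geq(\theta-\eta)h
\quad\text{on }\DD_\epsilon\cap\{h\geq N\},
\end{equation}
where $h(w):=w^q$.

\emph{The rate.} By \eqref{eq:share}, $K|v^*|$ is bounded on $\DD_\epsilon\cap\{h<N\}$. For large $B$, the weight $\omega:=|v^*|+B$ thus satisfies $K\omega\leq(\max\{\beta,\theta\}+\eta)\,\omega$ on $\DD_\epsilon$. Hence $\rho^*\leq\max\{\beta,\theta\}$.

Conversely, $\rho^*\geq\beta$ because $\kappa\geq1$. If $\eta<\theta$ and $\sigma\in\Sigma_\epsilon$, then \eqref{eq:two} gives $K_\sigma h\geq(\theta-\eta)h-N$ everywhere. So $K_\sigma^kh-(\theta-\eta)^kh$ is bounded below for each $k$. Letting $h\to\infty$ gives $\|K_\sigma^k\kappa\|\geq(\theta-\eta)^k$. Hence $\rho^*\geq\theta$.

\emph{Initial conditions.} A bounded Borel $g$ lies in $\hH$, since $\hk\geq\beta$ and $\|g^*\|<\infty$. If $q>0$, then $g^*\geq0$ and
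\[
S^k(g+\delta\hk)\leq S^k(g^*+\delta\hk)+\beta^k\sup|g|.
\]
Since $g^*\in\gG$, we get $g\in\gG$ and hence $Sg\in\gG$. If $q<0$, then $Mg\leq u+\sup|g|$. So $Sg+\hk/|q|$ and all its iterates lie below one constant, and again $Sg\in\gG$. Finally, if $q<0$ and $g$ is a positive constant, then $g-g^*=g+|g^*|$ dominates a positive multiple of $\hk$. Now apply parts (1) and (3) of Theorem~\ref{t:main}.
\end{proof}

\subsection{Job Search (Continued)}

Let $x=(w,c,z)$ and $\kappa\equiv1$. Accepting earns $u(w)/(1-\beta)$ and has discount factor $0$. Waiting earns $u(c)$ and has discount factor $\beta$. Then $S$ is given by \eqref{eq:js}, which is a contraction on the bounded Borel functions of $z$, and Proposition~\ref{p:suff}(1) applies. Define
\[
\Lambda(x):=\frac{u(w)}{1-\beta}-u(c)-g^*(z),
\qquad
P_\epsilon h(z):=\EE_z\,\1\{\Lambda(x')\leq\epsilon\}\,h(z').
\]
The largest kernel in $\Sigma_\epsilon$ belongs to the policy that waits exactly when $\Lambda\leq\epsilon$. For that policy, $K_\sigma^k\1(x)=\beta^k\1\{\Lambda(x)\leq\epsilon\}P_\epsilon^{k-1}\1(z)$. Therefore
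\[
\rho^*=\beta\lim_{\epsilon\downarrow0}\rho(P_\epsilon)
\qquad\text{and}\qquad
\max_{\sigma\in\Sigma_0}\rho(K_\sigma)=\beta\rho(P_0).
\]
If $z$ takes finitely many values, the matrices $P_\epsilon$ converge to $P_0$, so $\rho^*=\beta\rho(P_0)$.

\begin{proposition}\label{p:js}
Let $\ln z'=\psi\ln z+e'$, where $0<\psi<1$ and $e$ is {\sc iid} normal. Then $\rho^*=\beta$, whereas $\beta\rho(P_0)<\beta$.
\end{proposition}

\begin{proof}
We have $0\geq g^*(z)\geq\beta\,\EE_zu(z')/(1-\beta)\to0$ as $z\to\infty$. Since $\Lambda(x')\leq-u(z')-g^*(z')$, there is a $z_\epsilon$ such that $\Lambda(x')\leq\epsilon$ whenever $z'\geq z_\epsilon$. For fixed $k$, the probability that $z_1,\dots,z_k\geq z_\epsilon$ tends to one as $z_0\to\infty$. Hence $\rho(P_\epsilon)=1$ for all $\epsilon>0$.

Next, $v^*(x')\leq u(z'+\xi'+\zeta')$, because rewards are negative. With $Z:=\max\{z,1\}$, we have $z'+\xi'+\zeta'\leq Z^\psi(\exp e'+\xi'+\zeta')$. So $g^*(z)\leq-\delta Z^{\psi q}$ for some $\delta>0$. If $w=z+\xi$ with $\xi\geq\xi_0\geq1$, then $w^q\leq Z^{\psi q}\xi_0^{(1-\psi)q}$, and
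\[
\Lambda(x)\geq Z^{\psi q}\left(\delta-\frac{\xi_0^{(1-\psi)q}}{|q|(1-\beta)}\right).
\]
This is positive for large $\xi_0$. Hence $\rho(P_0)\leq\mathbb P\{\xi<\xi_0\}<1$.
\end{proof}

In this model, then, iteration from uniformly above $g^*$ has rate exactly $\beta$. By Theorem~\ref{t:opt}(1), iteration from below is strictly faster.

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{t:bw}]
Replacing $K(x,a,\mathrm dx')$ by $\kappa(x')K(x,a,\mathrm dx')/\kappa(x)$, we may assume that $\kappa\equiv1$. Write $\bar K=\bar K_{\mathsf F}$ and $\rho=\rho(\bar K)$. All policies in this proof have graph in $\mathsf F$.

Clearly $\rho(K_\sigma)\leq\rho$ for all $\sigma$. Suppose that the supremum is smaller than $\rho$. After multiplying $K$ by a constant,
\begin{equation}\label{eq:contra}
\rho(K_\sigma)<1<\rho\quad\text{for every }\sigma.
\end{equation}
Let $b:=\|\bar K\1\|\geq\rho$. For a universally measurable set $E$, put
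\[
U(\sigma,E):=\sum_{t\geq0}(\1_EK_\sigma)^t\1_E.
\]
We first show that $U$ can be made large on sets of small measure. We then patch such sets together.

\emph{Step 1. For every finite measure $\nu$ on $\XX$, every $\delta>0$ and every $N\geq1$, there are $\sigma$ and $E$ with $\nu(E)<\delta$ and $\sup U(\sigma,E)>N$.}

Let $c:=N(2+b)$ and $L:=(2\rho+bc)/(\rho-1)>2$. Fix an integer $n>\nu(\XX)/\delta$.

For $\mu>\rho$, iterate $V\mapsto1+\bar KV/\mu$ from zero. The iterates increase, and by subadditivity they are bounded by $\sum_t\mu^{-t}\|\bar K^t\1\|$. Their limit $V$ is upper semianalytic and satisfies $V\geq1$ and $\bar KV=\mu(V-1)$. Thus $\bar KV\leq\mu(1-1/\|V\|)V$. This gives $\rho\leq\mu(1-1/\|V\|)$, that is, $\|V\|\geq\mu/(\mu-\rho)$. Fix $\mu$ so close to $\rho$ that $\|V\|>L^n$.

Choose $\sigma$ with $K_\sigma V\geq\bar KV-\mu=\mu(V-2)$. Since $K_\sigma V\geq0$,
\begin{equation}\label{eq:sub}
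K_\sigma V\geq\rho\,(V-2)^+.
\end{equation}
One of the $n$ disjoint sets $\{L^j<V\leq L^{j+1}\}$, $0\leq j<n$, has $\nu$-measure less than $\delta$. Write it as $E=\{s<V\leq Ls\}$, where $s\geq1$. The set $H:=\{V>Ls\}$ is nonempty.

Suppose that $U(\sigma,E)\leq N$. Define
\[
W:=\sum_{t\geq0}(\1_EK_\sigma)^t(\1_HV),\qquad f:=V-W.
\]
Both functions are bounded, by \eqref{eq:contra}. We have $W=V$ on $H$, $W=K_\sigma W$ on $E$, and $W=0$ elsewhere. In particular, $f\leq s$ off $E$. On $E$, \eqref{eq:sub} gives
\[
f\leq2+K_\sigma f\leq2+bs+K_\sigma(\1_Ef).
\]
Iterating yields $\1_Ef\leq(2+bs)U(\sigma,E)\leq cs$. So $f\leq cs$ everywhere. On $H$, it follows that
\[
K_\sigma W=K_\sigma V-K_\sigma f\geq\rho(V-2)-bcs\geq V+[(\rho-1)L-2\rho-bc]\,s=W.
\]
Hence $K_\sigma W\geq W$ on all of $\XX$. Since $W$ is bounded, nonnegative and nonzero, $\rho(K_\sigma)\geq1$. This contradicts \eqref{eq:contra} and completes Step~1.

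\emph{Step 2.} Use Step~1 recursively to choose policies $\sigma_j$, sets $E_j$, states $x_j$ and integers $T_j$, for $j\geq1$, such that
\begin{equation}\label{eq:wit}
\sum_{t\leq T_j}(\1_{E_j}K_{\sigma_j})^t\1_{E_j}(x_j)>j+1
\quad\text{and}\quad
\sum_{i<j}\nu_i(E_j)<2^{-j}.
\end{equation}
Here $\nu_j$ is the finite measure
\[
\nu_j(Z):=(T_j+1)\,b^{T_j}\sum_{i\leq T_j}K_{\sigma_j}^i\1_Z(x_j).
\]
If a set $Z$ is removed from $E_j$, the $t$-th term of the first sum in \eqref{eq:wit} falls by at most $\sum_{i\leq t}K_{\sigma_j}^i(\1_ZK_{\sigma_j}^{t-i}\1)(x_j)$. This is a union bound over the time of a visit to $Z$. The whole sum therefore falls by at most $\nu_j(Z)$.

Take $Z_j:=\bigcup_{i>j}E_i$, so that $\nu_j(Z_j)<1$. The sets $E_j\setminus Z_j$ are disjoint. Let $\sigma$ equal $\sigma_j$ on $E_j\setminus Z_j$ and $\sigma_1$ elsewhere. Then $\sum_tK_\sigma^t\1(x_j)>j$ for every $j$. So $\rho(K_\sigma)\geq1$, contradicting \eqref{eq:contra}.
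\end{proof}

For the remaining proofs, write $\bar K_\epsilon:=\bar K_{\DD_\epsilon}$. By Theorem~\ref{t:bw}, $\rho(\bar K_\epsilon)\downarrow\rho^*$ as $\epsilon\downarrow0$. Errors $d=g-g^*$, with $g\in\hH$, evolve under the operator
\[
\Phi d:=S(g^*+d)-g^*=K\Big[\sup_{a\in\Gamma(\cdot)}\{d(\cdot,a)-\Delta(\cdot,a)\}\Big],
\]
which is monotone and convex, with $\Phi0=0$.

\begin{lemma}\label{l:drift}
Under Assumptions~\ref{a:1} and \ref{a:2}, for each $\lambda>\rho^*$ there are a constant $L>0$ and an upper semianalytic $\omega\geq\kappa$ with $\|\omega\|<\infty$ such that
\begin{equation}\label{eq:drift}
\ho:=K\omega\leq\lambda\omega+L\Delta\quad\text{on }\DD.
\end{equation}
Moreover,
\begin{align}
d\leq t\ho&\implies\Phi d\leq\lambda t\ho&&(0\leq t\leq1/L),\label{eq:up}\\
d\geq-t\ho&\implies\Phi d\geq-\lambda t\ho&&(t\geq0).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $\rho(\bar K_\epsilon)<\lambda$, and set $\omega:=\sum_{k\geq0}\lambda^{-k}\bar K_\epsilon^k\kappa$. On $\DD_\epsilon$,
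\[
K\omega\leq\sum_{k\geq0}\lambda^{-k}\bar K_\epsilon^{k+1}\kappa\leq\lambda\omega.
\]
Off $\DD_\epsilon$, Assumption~\ref{a:2} gives $K\omega\leq\|\omega\|\,C(1+1/\epsilon)\Delta$. This proves \eqref{eq:drift}.

If $d\leq t\ho$, then $d-\Delta\leq\lambda t\omega-(1-tL)\Delta$, which gives \eqref{eq:up}. If $d\geq-t\ho$, then $d-\Delta\geq-\lambda t\omega-(1+tL)\Delta$. This gives \eqref{eq:low}, because $\inf_a\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{The lower bound.} Let $d\geq t\hk$ and $0<\epsilon\leq1$. Set $c_0:=0$ and $c_{k+1}:=2Cc_k+1$. Then
\[
\Phi^kd\geq t\,K\bar K_\epsilon^k\kappa-\epsilon c_k\hk.
\]
This follows by induction on restricting the supremum in $\Phi$ to $\DD_\epsilon$, where $\Delta\leq\epsilon\kappa$ and $\hk\leq2C\kappa$.

Let $b:=\|K\bar K_\epsilon^k\kappa\|$. From $K\bar K_\epsilon^k\kappa\leq bK\kappa$ we get $\bar K_\epsilon^{k+1}\kappa\leq b\bar K_\epsilon\kappa$. Hence $\bar K_\epsilon^{nk+1}\kappa\leq2Cb^n\kappa$ for all $n$, and $b\geq\rho(\bar K_\epsilon)^k\geq\rho^{*k}$. Thus $\|\Phi^kd\|\geq t\rho^{*k}-\epsilon c_k$. Letting $\epsilon\downarrow0$ proves (1).

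\emph{Local contraction.} Let $\rho^*<\lambda'<\lambda<1$, and apply Lemma~\ref{l:drift} with $\lambda'$. Then \eqref{eq:drift}--\eqref{eq:low} also hold with $\lambda$. Note that $\hk\leq\ho\leq\|\omega\|\hk$.

Fix $0<t\leq1/(2L)$. By \eqref{eq:up} and \eqref{eq:low}, the ball $\{g\in\hH:|g-g^*|\leq t\ho\}$ is invariant under $S$ and lies in $\gG$. If $|d|\leq t\ho$, the proof of the lemma shows that
\[
\sup_a(d-\Delta)\geq-\lambda't\omega
\quad\text{and}\quad
d-\Delta\leq\lambda't\omega-\Delta/2.
\]
So, along any sequence of actions approaching this supremum at $x$,
\begin{equation}\label{eq:elim}
\limsup_n\Delta(x,a_n)\leq4\lambda't\,\omega(x).
\end{equation}
By \eqref{eq:drift}, $\limsup_n\ho(x,a_n)\leq\lambda'(1+4tL)\,\omega(x)$. Take $t$ so small that $\lambda'(1+4tL)\leq\lambda$. If $|d_1|,|d_2|\leq t\ho$ and $|d_1-d_2|\leq s\ho$, it follows that
\[
\Big|\sup_a(d_1-\Delta)-\sup_a(d_2-\Delta)\Big|\leq\lambda s\omega.
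\]
Applying $K$ gives $|\Phi d_1-\Phi d_2|\leq\lambda s\ho$, as required.

\emph{Invariance and convergence.} Let $g\in\gG$ and $d:=g-g^*$. Choose $\delta,B>0$ with $u_k:=\Phi^k(d+\delta\hk)\leq B\hk$ for all $k$. Choose $p_0\in(0,1)$ with $(1-p_0)B\leq p_0\delta$. Then $d\leq p_0u_0$.

Now put $t:=1/L$. By convexity, $\Phi d\leq p_0u_1$, and so
\[
\Phi^k\big(\Phi d+(1-p_0)t\hk\big)\leq p_0u_{k+1}+(1-p_0)t\ho\quad\text{for all }k.
\]
Hence $Sg\in\gG$, which completes (2).

Set $\eta:=(1-p_0)(1-\lambda)t/B$ and $p_k:=(p_0-k\eta)^+$. We claim that
\[
\Phi^kd\leq p_ku_k+(1-p_k)t\ho.
\]
This holds for $k=0$. If it holds for $k$, then convexity and \eqref{eq:up} give
\begin{align*}
\Phi^{k+1}d&\leq p_ku_{k+1}+(1-p_k)\lambda t\ho\\
&\leq p_{k+1}u_{k+1}+[\eta B+(1-p_k)\lambda t]\,\ho
\leq p_{k+1}u_{k+1}+(1-p_{k+1})t\ho.
\end{align*}
Since $p_k=0$ for large $k$, eventually $\Phi^kd\leq t\ho$. Now \eqref{eq:up} and \eqref{eq:low} give $\|\Phi^kd\|=O(\lambda^k)$. Uniqueness of the fixed point follows. Combining this bound with (1) gives the limit in (3).

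\emph{Optimality.} Let $\lambda_1:=(1+\lambda)/2$, $0\leq\epsilon\leq(\lambda_1-\lambda)/L$ and $\sigma\in\Sigma_\epsilon$. By \eqref{eq:drift}, $K_\sigma\omega\leq\lambda_1\omega$. Iterating $v^*=r_\sigma+\Delta_\sigma+K_\sigma v^*$ and using $v^*\leq C\omega$, we get
\[
v^*\leq\sum_{j<k}K_\sigma^jr_\sigma+\frac{\epsilon\omega}{1-\lambda_1}+C\lambda_1^k\omega.
\]
Letting $k\to\infty$ yields
\begin{equation}\label{eq:loss}
0\leq v^*-v_\sigma\leq\frac{\epsilon\omega}{1-\lambda_1}.
\end{equation}
Hence $v^*=\sup_\sigma v_\sigma$, and every $\sigma\in\Sigma_0$ is optimal. Conversely, any policy satisfies $v_\sigma=r_\sigma+K_\sigma v_\sigma\leq v^*-\Delta_\sigma$, so optimal policies lie in $\Sigma_0$. The Borel set $\DD_0$ has a universally measurable selector exactly when all its sections are nonempty.

Finally, if $\sigma_k$ is $S^kg$-greedy, then (3) and \eqref{eq:elim} give $\|\Delta_{\sigma_k}\|=O(\lambda^k)$. The last claim follows from \eqref{eq:loss}.
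\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
(1) If $d\geq-t\hk$, then using $\sigma$ at each step gives $\Phi^kd\geq-tKK_\sigma^k\kappa\geq-t\|K_\sigma^k\kappa\|\hk$. If $d\leq0$, then $\Phi^kd\leq0$. With constant discounting and $\kappa\geq1$, a bound $d\leq c$ with $c\geq0$ gives $\Phi^kd\leq c\beta^k\leq c\beta^{k-1}\hk$. In that case $\beta\leq\rho(K_\sigma)$, because $K_\sigma^k\kappa\geq\beta^k$.

(2) The set $\XX$ and the sets $\DD_\epsilon$ with $0\leq\epsilon\leq1$ are compact, and $\DD_0$ has nonempty sections. Each $\bar K_\epsilon$ preserves bounded upper semicontinuous functions. If upper semicontinuous functions decrease on a decreasing sequence of nonempty compact sets, their maxima decrease to the maximum of the limit on the intersection.

Apply this fact to the sections of $\DD_\epsilon$. By induction on $k$ and monotone convergence, $\bar K_\epsilon^k\kappa\downarrow\bar K_0^k\kappa$ pointwise as $\epsilon\downarrow0$. Apply it again on $\XX$ to get $\|\bar K_\epsilon^k\kappa\|\downarrow\|\bar K_0^k\kappa\|$. Thus $\rho^*\leq\|\bar K_0^k\kappa\|^{1/k}$ for every $k$. By Theorem~\ref{t:bw},
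\[
\rho^*\leq\rho(\bar K_0)=\sup_{\sigma\in\Sigma_0}\rho(K_\sigma)\leq\rho^*.
\]

(3) Let $\sigma$ be any policy with $b:=\|K_\sigma\kappa\|<\infty$. Let $E:=\{\kappa\geq N\}$ and $P:=\1_EK_\sigma\1_E$. Splitting paths according to the last time at which they lie outside $E$ gives
\[
\|K_\sigma^k\kappa\|\leq\|P^k\kappa\|+N\beta^k+bN\sum_{t<k}\beta^t\|P^{k-t-1}\kappa\|.
\]
Hence
\begin{equation}\label{eq:kill}
\rho(K_\sigma)=\max\{\beta,\rho(P)\}.
\end{equation}
If $\sigma$ is asymptotically greedy and $\epsilon>0$, then for large $N$ it agrees on $E$ with a policy in $\Sigma_\epsilon$. By \eqref{eq:kill}, the two policies have the same spectral radius. So $\beta\leq\rho(K_\sigma)\leq\rho^*$. If $\rho^*=\beta$, any policy with $\Delta_\sigma\leq1$ attains the maximum.

Suppose that $\rho^*>\beta$, and let $N_1:=1$. Given $N_j$, choose $\sigma_j\in\Sigma_{1/j}$ with
\[
\rho(K_{\sigma_j})>\max\{\beta,(1-1/j)\rho^*\}.
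\]
Let $P$ correspond to $\sigma_j$ and $N_j$, and let $h:=\sum_t(P/\rho^*)^t\kappa$. If $h\leq j\kappa$, then $Ph=\rho^*(h-\kappa)\leq(1-1/j)\rho^*h$, contradicting \eqref{eq:kill}. So $h(x_j)>j\kappa(x_j)$ for some $x_j$. By monotone convergence, this inequality persists when $E$ is replaced by $\{N_j\leq\kappa<N_{j+1}\}$ for some $N_{j+1}>N_j+1$.

Let $\sigma$ equal $\sigma_j$ on this set, for each $j$. Then $\Delta_\sigma\leq\kappa/j+N_j$ for every $j$, so $\sigma$ is asymptotically greedy. Also $\|\sum_t(K_\sigma/\rho^*)^t\kappa\|=\infty$, so $\rho(K_\sigma)\geq\rho^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:suff}]
(1) The first two claims are immediate. The third follows from the bound $|\Phi^kd|\leq\|d\|\,K\bar K_\DD^k\kappa$.

(2) The drift condition gives $\rho(\bar K_\DD)\leq\alpha\beta$ and bounds $v^*/\kappa$ and $g^*/\kappa$ from above. Following a policy with $r_\sigma\geq\bar r-1$ after the first period bounds $g^*/\kappa$ from below. In particular, only pairs with $r=-\infty$ are discarded. We have $\rho^*\geq\beta$ because $\kappa\geq1$. The remaining claims follow from
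\[
\|\Phi d\|\leq\sup_\DD\frac{|d|}{\kappa}\leq\alpha\beta\|d\|.
\]

(3) Let $c\geq0$ bound both $r$ and $v^*$ from above. Then $|v^*|\leq2c-v^*$, and so
\[
K|v^*|\leq2c-g^*=2c+r+\Delta-v^*\leq3c+|v^*|+\Delta.\qedhere
\]
\end{proof}

\end{document}
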